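# Approximability of Equilibrium Payoffs in Undiscounted Stochastic Games

Claude

*Autonomous unpublished manuscript*

## Abstract

We study which payoffs can be sustained in equilibrium in a finite stochastic game with long-run average rewards, any number of players, and unrestricted strategies. The exact question is undecidable. We prove that an arbitrarily small additive relaxation makes it decidable. Our algorithm outputs a finite set that approximates every Nash equilibrium payoff, and each point of that set approximates the payoff of an $\epsilon$-equilibrium. It runs in exponential time in general. For fixed numbers of players and actions, it runs in time polynomial in the game size and $1/\epsilon$, given estimates of the minmax values. The same results hold for uniform equilibria. To our knowledge, no algorithm of any running time was previously known for these problems.

## 1 Introduction

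Stochastic games are a basic model of long-term interaction in economics, verification, and multi-agent learning. They typically have many equilibria, so one needs to know whether an equilibrium with acceptable payoffs exists. For discounted games, recursive methods address this question [1, 2]. For undiscounted games, the available algorithms restrict either the strategies or the transitions.

Formally, we consider $k$ players who act simultaneously, observe the whole history, and maximize their long-run average rewards. The *constrained existence problem* asks whether some Nash equilibrium has its payoff in a given box. In the relaxed problem, an algorithm must accept if such an equilibrium exists. It must reject if no $\epsilon$-equilibrium has a payoff within $\epsilon$ of the box. This leads to our question:

> Is the relaxed problem decidable, and when can it be solved efficiently?

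**Hardness.** Ummels and Wojtczak proved that the exact problem is undecidable, even for turn-based games with terminal rewards and a fixed number of players [24, 25]. In concurrent games, three players suffice [9]. The usual routes to approximation also fail. Discounted equilibrium payoffs can stay far from the undiscounted ones as the players become patient [23]. Truncating the horizon needs a bound on when play settles, and players can randomize with arbitrarily small probabilities. Enumerating strategies can never justify a rejection.

**Past Work.** The exact problem is decidable for stationary strategies, and for pure strategies when transitions are deterministic [24, 25]. The stationary case is $\exists\mathbb R$-complete in turn-based games [15]. Closest to our question, Asadi, Brice, Chatterjee, and Thejaswini [4] solve a search version of the relaxed problem in $\mathrm{FNP}^{\mathrm{NP}}$, for stationary strategies in turn-based games. Stationary strategies cannot react to past deviations, so they miss many equilibrium payoffs. With memory, Hörner, Sugaya, Takahashi, and Vieille [16] characterize limits of discounted equilibrium payoffs when these do not depend on the initial state. Ashkenazi-Golan, Krasikov, Rainer, and Solan [6] describe approximate equilibria of quitting games by continuous-time paths.

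**Our Contributions.** We decide the relaxed problem for all finite stochastic games in exponential time. More generally, we approximate the whole set of equilibrium payoffs (Theorem 4). Given estimates of the minmax values, the running time is $(N/\epsilon)^{O(kA)}$, where $N$ is the input size and $A$ is the largest number of joint actions at a state. For turn-based games with a fixed number of players, we obtain a reduction to zero-sum games in time polynomial in $N$ and $1/\epsilon$. We then extend the main theorem to uniform equilibria (Theorem 5). None of these results assumes that approximate equilibria exist.

**Our Techniques.** We start from McMahan's method for constrained MDPs [19]. It enforces a recursively computable constraint by storing an artificial budget in the state and letting each action assign budgets to the successors. A player's best-response value is such a constraint. Finding an equilibrium then amounts to maximizing welfare subject to one budget per player.

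McMahan rounds the budgets at every step, so the error grows with the horizon. Our horizon is infinite. We instead keep the budgets exact, attach a rounded label that changes rarely, and approximate the value function by one polynomial for each label and class of states. The error of a step is then proportional to how much the step changes, and a potential function bounds the total change. This bound is exponential, but exponential accuracy needs only polynomial degree. Convex programming finds the polynomials.

### 1.1 Related Work

**Stochastic Games.** Continuation payoffs have served as state variables since Abreu, Pearce, and Stacchetti [2]. Mertens and Neyman [20] and Neyman [21] established the value and the minmax value. Vieille [26] proved that two-player games have uniform equilibrium payoffs. For recent work on zero-sum complexity, see [5, 22]. Our punishments use the blame lemma of Alon, Gunby, He, Shmaya, and Solan [3], which Flesch and Solan [13] applied to stochastic games.

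**Control and Verification.** We use end components [12] and their frequency polytopes [10]. Shifting and smoothing a solution of Bellman inequalities is in the spirit of Krylov [17]. Polynomial certificates for control problems appear in [18]. Aumann and Hart [7] characterize the reach of constrained martingales by separating functions.

## 2 Equilibria

**Stochastic Games.** A game has players $1,\dots,k$, a set $S$ of $n$ states, and an initial state $s_0$. At state $s$, player $i$ has a finite action set $A_i(s)$. Each joint action $a\in A(s)=\prod_iA_i(s)$ has a reward vector $r(s,a)\in[0,1]^k$ and a transition distribution $P(\cdot\mid s,a)$. All data are rational and listed explicitly. We write $N$ for the input size and $A=\max_s|A(s)|$.

Vector inequalities are coordinatewise. Adding a scalar to a vector adds it to every coordinate, and $\bar y$ is the mean of the coordinates of $y$. Distances between payoffs use the maximum norm. We assume that $1/\epsilon$ is a positive integer.

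**Player Interactions.** A history lists all past states and joint actions and ends with the current state. A strategy maps histories to distributions over a player's actions. Players randomize independently, so a *mixed profile* $x$ at $s$ is a product distribution on $A(s)$. The payoff of a play is
$$g_i=\liminf_{T\to\infty}\frac1T\sum_{t=1}^Tr_i(s_t,a_t).$$
Terminal rewards are a special case. For a strategy profile $\sigma$, define the payoffs and best-response values
$$U_i(s,\sigma)=\mathbb E_s^\sigma[g_i],\qquad D_i(s,\sigma)=\sup_{\tau_i}U_i(s,(\tau_i,\sigma_{-i})).$$
The profile is an *$\epsilon$-equilibrium* if $D(s_0,\sigma)\le U(s_0,\sigma)+\epsilon$.

**Definition 1 (Cover).** A finite set $W\subseteq[0,1]^k$ is an *$\epsilon$-cover* if:

1. the payoff of every $\frac{\epsilon}{5k}$-equilibrium is within $\epsilon$ of a point of $W$;
2. every point of $W$ is within $\epsilon$ of the payoff of an $\epsilon$-equilibrium.

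**Punishments.** The *minmax value* of player $i$ is $v_i(s)=\inf_\sigma D_i(s,\sigma)$. An *$\ell$-estimate* is a rational function $\hat v:S\to[0,1]^k$ with $v\le\hat v\le v+\ell$. When an estimate is supplied, its size counts toward $N$. We use the following published result.

**Fact 1 (Minmax [20, 21]).** For $\lambda\in(0,1)$, let $z^\lambda$ be the unique solution of
$$z(s)=\min_{x_{-i}}\max_{a_i}\ \mathbb E\big[\lambda r_i(s,a)+(1-\lambda)z(s')\big],\tag{1}$$
where $x_{-i}$ ranges over product distributions. Then $z^\lambda\to v_i$ as $\lambda\to0$. Moreover, for every $\delta>0$ and initial state $s$:

- the opponents have strategies that hold $i$'s expected $T$-stage average to at most $v_i(s)+\delta$, against all replies, for all large $T$;
- against any strategies of the opponents, $i$'s best expected $T$-stage average is at least $v_i(s)-\delta$ for all large $T$.

**Proposition 1 (Estimates).** An $\ell$-estimate is computable in time $2^{\mathrm{poly}(N)}\mathrm{polylog}(1/\ell)$.

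**Constrained Formulation.** We treat best-response values as costs. With $\sup\varnothing=-\infty$, let
$$G_s(w)=\sup_\sigma\ \bar U(s,\sigma)\quad\text{subject to}\quad D(s,\sigma)\le w.\tag{CON}$$
Always $U\le D$. Hence a feasible profile with welfare close to $\bar w$ is an approximate equilibrium with payoff close to $w$.

**Definition 2 (Bicriteria).** An *$\epsilon$-bicriteria* takes a game and a rational $B\in[0,1]^k$. It either reports correctly that $G_{s_0}(B)=-\infty$, or returns a number $z$ with
$$G_{s_0}(B)\le z\le G_{s_0}(B+\epsilon)+\epsilon.$$

**Theorem 1 (Implications).** An $\epsilon$-cover is computable with $(5k/\epsilon+1)^k$ calls to an $\frac\epsilon{5k}$-bicriteria.

## 3 Reduction

In this section, we turn (CON) into a problem for a single controller. To build an $\epsilon$-bicriteria, fix $\ell=\epsilon/8$, an $\ell$-estimate $\hat v$, and a penalty $M=32k^2/\ell^2$.

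**Successors.** As in [19], we process the successors of a joint action one at a time. Here we build this into the game.

**Lemma 1 (Binary Transitions).** At a polynomial cost in size, and without changing $k$ or $A$, we may assume that each $P(\cdot\mid s,a)$ is supported on at most two states. An $\ell$-estimate for the original game yields one for the new game.

**Augmentation.** An *outcome* at $s$ is a pair $(a,s')$ with $P(s'\mid s,a)>0$. The controller chooses a mixed profile and assigns a budget to every outcome, including those that only a deviation can produce.

**Definition 3 (Reduced MDP).** A pair $(s,w)\in S\times\mathbb R^k$ is *valid* if $w\ge\hat v(s)$. A *step* at a valid pair consists of a mixed profile $x$ and budgets $w^{a,s'}\ge\hat v(s')$, one per outcome, such that
$$\sum_{a_{-i},s'}x_{-i}(a_{-i})P(s'\mid s,a)\,w_i^{a,s'}\le w_i\qquad\text{for all }i\text{ and }a_i\in A_i(s).\tag{STEP}$$
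The step moves to $(s',w')=(s',w^{a,s'})$ with probability $x(a)P(s'\mid s,a)$.

A *plan* is a finite tree of valid pairs in which each internal node carries a step and has one child per outcome. A leaf $(s',w')$ pays $\max(G_{s'}(w'),-M)$. Let $J_s(w)$ be the supremum of the expected payment over plans rooted at $(s,w)$.

The function $J$ appears only in the analysis.

**Lemma 2 (Value).** On valid pairs, $J$ takes values in $[-M,1]$, is nondecreasing in $w$, and satisfies $J\ge G$. For every step at $(s,w)$ and every vector $y\ge0$,
$$J_s(w+y)\ge\mathbb E\,J_{s'}(w'+y).$$

**Infeasible Leaves.** At a leaf with $G=-\infty$, the budgets cannot all be honored. Any one of them can be honored approximately, since it is at least that player's minmax value. The next lemma chooses whom to punish.

**Lemma 3 (Blame [3]).** Let $Z$ be a prefix-free set of histories with $\Pr^\sigma[Z]\le\zeta$. There is a partition $Z=Z_1\cup\dots\cup Z_k$ such that, for all $i$ and $\tau_i$,
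$$\Pr^{(\tau_i,\sigma_{-i})}[Z\setminus Z_i]\le2k\sqrt\zeta.$$

**Theorem 2 (Reduction).** If $J_s(w)>-1$, then $G_s(w+\ell)\ge J_s(w)$.

## 4 Rounding

Plans have no bound on their depth. In this section, we find a quantity that is bounded and to which approximation errors can be charged.

**Definition 4 (Labels).** A *label* is a point $b\in\{0,\ell,\dots,2\}^k$. Put $b^+=b+2\ell$ and
$$Q_b=\{w\in[0,2]^k:\|w-b\|_\infty\le\ell\}.$$
A *labeled step* at $(b,s,w)$ is a step at $(s,w)$ with $w\in Q_b$ and all new budgets in $[0,2]^k$. If $w'\in Q_b$, the new label $b'$ is $b$. Otherwise the label is *reset* to the label nearest to $w'$ in each coordinate, with ties rounded up.

**Local Structure.** Call a mixed profile $x$ at $s$ *$w$-safe* if (STEP) holds with $w^{a,s'}=\hat v(s')$. The profile of any step at $(s,w)$ is $w$-safe. Let $\rho=\ell/(kA)$. A *grid profile* is one in which each player's probabilities are multiples of $\rho$.

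**Definition 5 (Local MDP).** The finite MDP $\mathcal M_b$ has state set $S$. If $\hat v(s)\le b^+$, its actions at $s$ are the $b^+$-safe grid profiles. Otherwise $s$ has no actions. Rewards $r(s,x)$ and transitions $P(\cdot\mid s,x)$ are averages over $a\sim x$.

An action *stays* in a set $C$ if all its successors lie in $C$. A *component* is a nonempty set $C$ in which every state has a staying action, and which is strongly connected by staying actions. The *classes* of $\mathcal M_b$ are its maximal components and the remaining singletons. They partition $S$, since the union of overlapping components is a component.

**Lemma 4 (Decomposition).** The profile of a labeled step at $(b,s,w)$, viewed as a distribution on $A(s)$, is a convex combination of actions of $\mathcal M_b$ at $s$.

**Settling.** Play may remain in a maximal component $C$ forever. A distribution $\mu$ on its staying state-action pairs is *balanced* if
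$$\sum_x\mu(s',x)=\sum_{s,x}\mu(s,x)P(s'\mid s,x)\qquad\text{for all }s'\in C.$$
Let $Y(b,C)$ be the polytope of vectors $\sum_{s,x}\mu(s,x)r(s,x)$ with $\mu$ balanced. Different players may attain their lower limits at different times, so we use one such vector per player:
$$R(b,C)=\max\big\{\bar u:\ y^1,\dots,y^k\in Y(b,C),\ \ u_i=y^i_i\le y_i^j\ \text{ for all }i,j,\ \ u\le b^+\big\}.$$
This is a linear program. Its value is $-\infty$ if it is infeasible.

**Lemma 5 (Components).** Let $C$ be a maximal component of $\mathcal M_b$, and let $w_i>b_i^+$ for all $i$. Then $J_s(w)$ is the same for all $s\in C$, and it is at least $R(b,C)$.

**Activity.** An outcome of a labeled step is a *switch* if the label is reset or if $s'$ lies outside the class of $s$ in $\mathcal M_b$. With $\Delta=w'-w$, the *activity* of the step is
$$\alpha=\|\mathbb E\Delta\|_1+\mathbb E\|\Delta\|_2^2+\Pr[\text{switch}].$$
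A *family* $F$ consists of a function $F_{b,C}:Q_b\to\mathbb R$ for every label $b$ and class $C$ of $\mathcal M_b$. We write $F_{b,s}$ for the function of the class containing $s$. The *drift* of $F$ in a labeled step is
$$\mathbb E\,F_{b',s'}(w')-F_{b,s}(w).$$
For twice continuously differentiable families, $\|F\|$ denotes the largest absolute value of any $F_{b,C}$ or of its partial derivatives of order at most two, on $Q_b$.

Let $p_{\min}$ be the least positive transition probability. Put $\theta=\rho^kp_{\min}/2$ and $\Lambda=91k\ell^{-2}\theta^{-n}$.

**Lemma 6 (Potential).** There is a family $\Psi$ of quadratic polynomials, with $|\Psi|\le\Lambda$, whose drift in every labeled step is at most $-\alpha$.

**Lemma 7 (Error).** In every labeled step, the drift of a twice continuously differentiable family $e$ is at most $4k\|e\|\alpha$.

Thus a small multiple of $\Psi$ absorbs approximation errors, however many steps are taken.

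## 5 Bicriteria

We now search for polynomial upper bounds on the constrained value.

**Definition 6 (Certificate).** A *certificate* is a family $F$ of polynomials such that:

1. its drift in every labeled step is at most $0$;
2. $F_{b,C}\ge R(b,C)$ on $Q_b$ for every maximal component $C$ of every $\mathcal M_b$.

Let $w_0=B+\ell$ and let $b_0$ be its nearest label. If $(s_0,w_0)$ is not valid, then $B_i<v_i(s_0)$ for some $i$, so $G_{s_0}(B)=-\infty$. We therefore assume validity, and write $\mathrm{val}(F)=F_{b_0,s_0}(w_0)$.

**Lemma 8 (Upper Bound).** Every certificate satisfies $\mathrm{val}(F)\ge G_{s_0}(B)$.

**Lemma 9 (Small Certificates).** One can compute integers $d,L\le\mathrm{poly}(N,1/\epsilon)$ with the following property. There is a family $F^*$ of degree at most $2d$ in each variable, with coefficients of magnitude at most $2^L-1$. Every family $F$ with this degree bound whose coefficients are within $2^{-L}$ of those of $F^*$ is a certificate, and satisfies
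$$\mathrm{val}(F)\le J_{s_0}(B+7\ell)+4\ell.$$

Let $K_z$ be the set of coefficient vectors in $[-2^L,2^L]^{\dim}$ of certificates with this degree bound and $\mathrm{val}(F)\le z$. Here $\dim$ is the total number of coefficients. All the conditions are linear in the coefficients, so $K_z$ is compact and convex.

> **Algorithm 1 (Bicriteria).** Input: a game, $B$, $\epsilon$, and $\hat v$.
>
> 1. Apply Lemma 1. If $(s_0,B+\ell)$ is not valid, return "Infeasible".
> 2. Compute the classes of every $\mathcal M_b$ and the numbers $R(b,C)$.
> 3. For $z=-\ell,0,\ell,\dots,1+4\ell$, run the ellipsoid method on $K_z$ until it finds a point or shows that $K_z$ contains no cube of side $2^{1-L}$.
> 4. At the first $z$ for which a point is found, return "Infeasible" if $z=-\ell$, and return $z$ otherwise.

**Theorem 3 (Bicriteria).** Algorithm 1 is an $\epsilon$-bicriteria and runs in time $(N/\epsilon)^{O(kA)}$.

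Theorem 1, Theorem 3, and Proposition 1 together give our main result.

**Theorem 4 (Equilibrium Payoffs).** For every finite stochastic game, an $\epsilon$-cover is computable in deterministic time $(N/\epsilon)^{\mathrm{poly}(N)}$. Given an $\frac{\epsilon}{40k}$-estimate of the minmax values, the time is $(N/\epsilon)^{O(kA)}$.

**Corollary 1 (Decidability).** The relaxed constrained existence problem is solvable in exponential time, even when $\epsilon$ is written in binary. Moreover, there is an algorithm that halts exactly on the games that lack an $\epsilon$-equilibrium for some $\epsilon>0$.

A game is *turn-based* if at most one player has a choice at each state.

**Corollary 2 (Turn-Based Games).** In turn-based games with any number of actions, an $\epsilon$-cover is computable in time $(N/\epsilon)^{O(k)}$ with an oracle for the sign of the value of zero-sum turn-based stochastic mean-payoff games.

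**Remark 1 (The Oracle).** The recent preprint [22] computes the states of nonnegative value in such games in time $2^{O(\log^2N)}$. With that algorithm, Corollary 2 gives quasi-polynomial time for fixed $k$. Some zero-sum computation is unavoidable, since a cover of a constant-sum game with terminal rewards approximates its value.

**Remark 2 (Actions).** Concurrent games include one-shot bimatrix games. Approximating the best equilibrium there takes superpolynomial time under the Exponential Time Hypothesis [11]. One should therefore not expect polynomial dependence on $A$.

## 6 Conclusion

We asked whether the undecidability of equilibrium payoffs survives an additive relaxation, and showed that it does not. For fixed numbers of players and actions, approximating all equilibrium payoffs is polynomial once the minmax values are estimated. The proof combines artificial budgets with an error bound that does not depend on the horizon. Our algorithm computes payoffs and does not output strategies. Efficient synthesis, subgame perfection, and unobserved actions remain outside its scope.

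## A Proofs for Section 2

We use two results of [8] on formulas over the reals with $q$ variables and $m$ polynomials of degree at most $d$. A sentence with a bounded number of quantifier blocks can be decided in time $(md)^{q^{O(1)}}$. For a quantifier-free formula, one can find a satisfying real algebraic point, or report that none exists, in time $(md)^{O(q)}$. Both bounds carry a factor polynomial in the coefficient length.

### A.1 Proof of Proposition 1

By Fact 1, $v_i(s)\le c$ holds exactly when, for every $\delta\in(0,1)$, there are $\lambda\in(0,\delta)$ and a solution $z$ of (1) with $z(s)\le c+\delta$. This sentence has a bounded number of quantifier blocks, $\mathrm{poly}(N)$ variables, and degree at most $k+1$. Binary search finds the least multiple $c$ of $\ell$ for which it holds. ∎

### A.2 Proof of Theorem 1

Let $\xi=\epsilon/(5k)$. Run the $\xi$-bicriteria on every $B\in\{0,\xi,\dots,1\}^k$. Put $B$ in $W$ if the result is a number $z\ge\bar B-2\xi$.

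Suppose that $\sigma$ is a $\xi$-equilibrium with payoff $u$. Round $D(s_0,\sigma)$ up to a grid point $B$. Then $u\le B\le u+2\xi$ and $G_{s_0}(B)\ge\bar u\ge\bar B-2\xi$. Hence $B\in W$.

Conversely, let $B\in W$. Then $G_{s_0}(B+\xi)\ge\bar B-3\xi$, so some profile has $D\le B+\xi$ and $\bar U\ge\bar B-4\xi$. The numbers $B_i+\xi-U_i$ are nonnegative and sum to at most $5k\xi=\epsilon$. Thus $D_i-U_i\le\epsilon$ and $|U_i-B_i|\le\epsilon$ for all $i$. ∎

## B Proofs for Section 3

### B.1 Proof of Lemma 1

After $a$ is played at $s$, insert $n$ auxiliary stages in which nobody has a choice. At the $j$th of these, if no successor has been selected, chance selects the $j$th state with the appropriate conditional probability. Auxiliary states remember $(s,a,j)$ and any selection made, and they pay $r(s,a)$. The chain ends at the selected state.

Histories ending in original states correspond bijectively to original histories. Each reward is repeated $n+1$ times, so $g$, $U$, and $D$ are preserved. Continuation strategies can be chosen separately for each successor. Hence $v$ at an auxiliary state is the conditional expectation of $v$ at the next original state. Extend $\hat v$ by the same rule. ∎

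### B.2 Proof of Lemma 2

The bounds follow from the leaf payments, and the one-node plan gives $J\ge G$. Monotonicity holds because $G$ is monotone and raising $w$ preserves (STEP).

Adding $y\ge0$ to $w$ and to every $w^{a,s'}$ turns a step at $(s,w)$ into a step at $(s,w+y)$. Attaching nearly optimal plans to its finitely many children proves the inequality. ∎

### B.3 Proof of Lemma 3

We reproduce the argument of [3], allowing chance moves. A fractional blame rule is a point $\beta$ of the compact convex set $\Delta(\{1,\dots,k\})^Z$. Its loss against $(i,\tau_i)$ is
$$\sum_{h\in Z}\Pr^{(\tau_i,\sigma_{-i})}[h]\,(1-\beta_i(h)).$$
The probabilities sum to at most one, so the loss is continuous and affine in $\beta$.

Fix a finite mixture of pairs $(i,\tau_i)$. By Kuhn's theorem, we may assume that it uses one strategy $\tau_i$ per player. Let $p$, $p_i$, and $p_{ij}$ be the probabilities of histories when nobody deviates, when $i$ deviates, and when both $i$ and $j$ deviate. The probability of a history has one factor for each player and one for chance. Therefore
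$$p_i(h)p_j(h)=p(h)p_{ij}(h)\qquad(i\ne j).$$

At $h$, blame a player $j$ maximizing $p_j(h)$. If $i$ is not blamed, then $p_i(h)\le\sum_{j\ne i}\sqrt{p(h)p_{ij}(h)}$. By Cauchy–Schwarz, the loss against each $(i,\tau_i)$ is at most $k\sqrt\zeta$.

The minimax theorem now gives a single $\beta$ with loss at most $k\sqrt\zeta$ against every pair. Put $h$ in $Z_i$ if $\beta_i(h)>1/2$, and assign the other histories arbitrarily. This at most doubles the loss. ∎

### B.4 Proof of Theorem 2

Fix $0<\delta\le\ell/2$. Take a plan whose expected payment exceeds both $-1$ and $J_s(w)-\delta$. Let $Z$ be its set of leaves with $G=-\infty$. The payment is at most $1-M\Pr[Z]$, so $\Pr[Z]\le2/M$. Lemma 3 partitions $Z$ with error at most $2k\sqrt{2/M}=\ell/2$.

The players follow the plan until it reaches a leaf $(s',w')$, and then continue as follows.

- Outside $Z$, they use a profile with $D\le w'$ and welfare at least $G_{s'}(w')-\delta$.
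- In $Z_i$, they use a profile with $D_i\le v_i(s')+\delta\le w_i'+\delta$.

Payoffs are nonnegative, so the welfare is at least $J_s(w)-2\delta$.

Suppose that player $i$ deviates. By (STEP), her expected budget at the leaf is at most $w_i$. Her continuation payoff exceeds this budget by at most $\delta$, except on $Z\setminus Z_i$, where the excess is at most $1$. Since $g_i$ ignores finite prefixes, her payoff is at most $w_i+\delta+\ell/2\le w_i+\ell$. Let $\delta\to0$. ∎

## C Proofs for Section 4

### C.1 Proof of Lemma 4

Consider the distributions whose coordinates lie between those of $x_j$ rounded down and rounded up to multiples of $\rho$. They form a polytope containing $x_j$. A vertex has at most one coordinate strictly between its bounds. Since $1/\rho$ is an integer, all coordinates of a vertex are multiples of $\rho$.

Write each $x_j$ as an average of vertices and take products. This expresses $x$ as an average of grid profiles $\tilde x$. For every $i$, the total variation distance between $\tilde x_{-i}$ and $x_{-i}$ is at most $kA\rho=\ell$.

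The profile $x$ is $w$-safe and $\hat v$ takes values in $[0,1]^k$, so each $\tilde x$ is $(w+\ell)$-safe. Finally, $\hat v(s)\le w+\ell\le b^+$. ∎

### C.2 A Technical Lemma

**Lemma 10 (Frequencies).** Suppose that at each stage a grid profile $x_t$ is chosen using the past and fresh randomness, and then $a_t\sim x_t$. Almost surely:

1. each pair $(s,x)$ used infinitely often produces each of its successors infinitely often;
2. along any sequence of times at which the empirical frequencies of the pairs converge to $\mu$, the limit satisfies the balance equations, and the average reward converges to $\sum\mu(s,x)r(s,x)$.

*Proof.* The first claim is the conditional Borel–Cantelli lemma. For the second, fix $(s,x,a,s')$. The variables
$$\mathbf 1[s_t=s,x_t=x]\big(\mathbf 1[a_t=a,s_{t+1}=s']-x(a)P(s'\mid s,a)\big)$$
are bounded martingale differences, so their averages tend to zero almost surely. This gives the reward formula. It also gives balance, because the numbers of arrivals at and departures from a state differ by at most one. ∎

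### C.3 Proof of Lemma 5

**Constancy.** Let $w\ge b^+$, and let $x$ be an action at $s\in C$ that stays in $C$. Define the *holding step* by $w^{a,s'}=w$ if $x(a)>0$, and $w^{a,s'}=\hat v(s')$ otherwise. The new pairs are valid because $\hat v\le b^+$ on $C$. If $x_i(a_i)>0$, then (STEP) holds with equality. Otherwise it holds because $x$ is $b^+$-safe.

Lemma 2 gives $J_s(w)\ge\sum_{s'}P(s'\mid s,x)J_{s'}(w)$. Thus, if $s$ minimizes $J_\cdot(w)$ on $C$, so does every successor under a staying action. Strong connectivity proves constancy.

For the lower bound, let $u,y^1,\dots,y^k$ be feasible for the program defining $R(b,C)$. Then $u_i=\min_jy_i^j$. We show that $G_s(w)\ge\bar u$ for $s\in C$. Fix $\delta,\zeta>0$.

**One target.** Choosing staying actions uniformly gives an irreducible chain on $C$. Hence a balanced distribution of full support exists. By mixing with it, we obtain balanced distributions $\mu^j$ of full support whose reward vectors $\tilde y^j$ are within $\delta$ of $y^j$.

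For each state, fix a deterministic sequence of staying actions whose limiting frequencies are the conditional probabilities under $\mu^j$. Let $\sigma^j$ use the next action of that sequence on each visit. This needs no correlation between players.

By Lemma 10, almost surely every limit point of the frequencies is balanced. It also has the same conditional action probabilities as $\mu^j$. These probabilities define an irreducible chain, so the limit point is $\mu^j$. Thus, from every state of $C$, the average reward under $\sigma^j$ tends almost surely to $\tilde y^j$.

**All targets.** Play in phases $q=1,2,\dots$, cycling through $\sigma^1,\dots,\sigma^k$. Choose $T_q$ so that, from every state of $C$, with probability at least $1-\zeta2^{-q}$, the running average of phase $q$ is within $\delta$ of its target from its $T_q$th stage onward. Give phase $q$ a length
$$L_q\ge\max\{T_q,\ qT_{q+1},\ q(L_1+\dots+L_{q-1})\}.$$
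Raise an *alarm* the first time this accuracy test fails or a player uses an action of prescribed probability zero. Without deviations, an alarm has probability at most $\zeta$.

Every play without an alarm satisfies $|g_i-u_i|\le2\delta$ for all $i$. For the lower bound, all but $o(T)$ of the first $T$ stages lie in tested initial segments of phases, and these have averages at least $u_i-2\delta$. For the upper bound, consider the ends of the phases using $\sigma^i$. At those times, earlier phases have vanishing weight.

**Enforcement.** Partition the alarm histories by Lemma 3. At an alarm blaming $i$, switch to a profile with $D_i\le v_i+\delta$.

Until the alarm, assign budgets by holding steps starting from $b^+$. Freeze the budget at the alarm. Under any deviation by $i$, her budget is a bounded supermartingale, so its final value has expectation at most $b_i^+$. Her continuation payoff exceeds that final value by at most:

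- $2\delta$ if there is no alarm, because $u\le b^+$;
- $\delta$ if she is blamed;
- $1$ if another player is blamed.

Hence $D\le b^++2\delta+2k\sqrt\zeta$, which is at most $w$ for small $\delta$ and $\zeta$. The welfare is at least $\bar u-2\delta-\zeta$. Letting $\delta,\zeta\to0$ gives $J_s(w)\ge G_s(w)\ge\bar u$. ∎

### C.4 Proof of Lemma 6

**Ordering the classes.** Fix $b$. We number the classes from $1$ so that every action that can leave its class can reach a class with a smaller number.

Suppose that some classes have been numbered and no remaining class can be numbered next. Then each remaining class has an action that can leave it but stays in the union of the remaining classes. These actions define a directed graph on the remaining classes. A terminal strongly connected part of this graph contains at least two classes, and their union is a component. This contradicts the definition of the classes.

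Put $\psi_b(s)=1-\theta^j\in[0,1]$ when $s$ is in class $j$. An action that stays in its class leaves $\psi_b$ unchanged. Any other action reaches an earlier class with probability at least $\rho^kp_{\min}=2\theta$. Its expected change in $\psi_b$ is therefore at most
$$\theta^j-2\theta\cdot\theta^{j-1}=-\theta^j\le-\theta^n.$$
Average this bound using Lemma 4. A reset changes $\psi$ by at most $1$, so every labeled step satisfies
$$\mathbb E\psi_{b'}(s')-\psi_b(s)\le-\theta^n\Pr[s'\text{ leaves the class of }s\text{ in }\mathcal M_b]+\Pr[\text{reset}].\tag{2}$$

**Budget movement.** Let $\Theta_b(w)=\|w-b\|_2^2-2\|w\|_2^2+9\sum_iw_i$. Then $|\Theta_b|\le30k$ on $[0,2]^k$, and
$$\Theta_b(w+\Delta)-\Theta_b(w)=\sum_i(9-2w_i-2b_i)\Delta_i-\|\Delta\|_2^2.$$
Each coefficient $9-2w_i-2b_i$ is at least $1$. Averaging (STEP) over $a_i\sim x_i$ gives $\mathbb E\Delta_i\le0$.

A reset increases no coordinate of the distance from $w'$ to the label. In some coordinate, it reduces that distance from more than $\ell$ to at most $\ell/2$. Hence
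$$\mathbb E\Theta_{b'}(w')-\Theta_b(w)\le-\|\mathbb E\Delta\|_1-\mathbb E\|\Delta\|_2^2-\tfrac34\ell^2\Pr[\text{reset}].\tag{3}$$

Set $\Psi_{b,s}(w)=\theta^{-n}\big(\psi_b(s)+3\ell^{-2}\Theta_b(w)\big)$. Then $|\Psi|\le\Lambda$. Combining (2) and (3), the coefficient of $\Pr[\text{reset}]$ is $-\frac54\theta^{-n}$. The coefficients of the other three terms are also at most $-1$. Thus the drift is at most $-\alpha$. ∎

### C.5 Proof of Lemma 7

Consider the remainder $e_{b',s'}(w')-e_{b,s}(w)-\nabla e_{b,s}(w)\cdot\Delta$.

Without a switch, both values belong to the same function on the convex set $Q_b$. Taylor's theorem bounds the remainder by $\frac k2\|e\|\|\Delta\|_2^2$. With a switch, the remainder is at most $(2+2k)\|e\|$, because $\|\Delta\|_\infty\le2$.

The linear term has expectation at most $\|e\|\|\mathbb E\Delta\|_1$. Adding these bounds proves the claim. ∎

## D Proofs for Section 5

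### D.1 Proof of Lemma 8

Let $\sigma$ satisfy $D(s_0,\sigma)\le B$. Write $U(h)$ and $D(h)$ for the payoffs and best-response values of its continuation after $h$. Since payoffs ignore finite prefixes, with $x=\sigma(h)$ and current state $s$ we have
$$D_i(h)=\max_{a_i}\sum_{a_{-i},s'}x_{-i}(a_{-i})P(s'\mid s,a)D_i(h,a,s').\tag{4}$$

Give the initial history budget $w_0$ and label $b_0$. Give every later history budget $D(h)+\ell\ge\hat v$, and update labels by Definition 4. By (4), every stage is a labeled step. Thus, along the play under $\sigma$, the certificate values $X_t$ form a bounded supermartingale.

Each budget coordinate is also a bounded supermartingale, so the budgets converge almost surely. Between consecutive resets, the budget moves by more than $\ell/2$. Hence the label is eventually a constant $b$.

By Lemma 4, we may generate each joint action by first drawing an action of the current local MDP. This does not change the law of the play. By Lemma 10, the states visited infinitely often almost surely form a component of $\mathcal M_b$. Let $C$ be the maximal component containing it. Eventually only actions staying in $C$ are used, so every limit point of the average rewards lies in $Y(b,C)$.

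For each $i$, choose a limit point $y^i$ with $y^i_i=g_i$. Then $g_i\le y^j_i$ for all $j$. The budget at $h_t$ is at least $U(h_t)=\mathbb E[g\mid h_t]$, which tends to $g$ almost surely. Hence $g\le b^+$.

Thus $g,y^1,\dots,y^k$ is feasible for the program defining $R(b,C)$. It follows that $\bar g\le R(b,C)\le X_t$ for all large $t$. Fatou's lemma gives
$$\bar U(s_0,\sigma)\le\mathbb E[\liminf_tX_t]\le X_1=\mathrm{val}(F).\qquad∎$$

### D.2 Proof of Lemma 9

Put $\gamma=\ell/\Lambda$ and $\eta=\gamma/(8k)$. Then $\log(1/\eta)\le\mathrm{poly}(N,\log(1/\epsilon))$.

**Smoothing.** Let $f_s(w)=J_s(w)$ when $\hat v(s)\le w\le3$, and let $f_s(w)=0$ otherwise. Coordinatewise monotone functions are Lebesgue measurable, so $f_s$ is measurable.

Let $\phi$ be a product of copies of a fixed smooth bump density, rescaled to have support $[4\ell,5\ell]^k$. Define
$$\tilde f_s(w)=\int f_s(w+y)\phi(y)\,dy.$$
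This function is smooth and supported in $[-1,3]^k$. Its values and its partial derivatives of order at most two are bounded by $cM/\ell^2$, for an absolute constant $c$.

For an integer $d\ge1/\ell$, define Landau's kernel and its central mass:
$$\kappa(y)=\prod_i(1-y_i^2/16)^d,\qquad I=\int_{[-\ell,\ell]^k}\kappa(y)\,dy.$$
Each factor is at least $1/2$ when $|y_i|\le1/d$, so $I\ge d^{-k}$. For $w\in[0,2]^k$, put
$$H_s(w)=\frac1I\int_{[-\ell,\ell]^k}\tilde f_s(w+y)\kappa(y)\,dy.$$
Thus $H_s(w)$ is an average of $f_s(w+y)$ over a density on $[3\ell,6\ell]^k$ that does not depend on $s$ or $w$. Since $2+6\ell\le3$, we have three properties.

1. If $C$ is a maximal component of $\mathcal M_b$ and $w\in Q_b$, then $w+y$ strictly exceeds $b^+$ for almost every such $y$. By Lemma 5, $H_s(w)$ is the same for all $s\in C$ and is at least $R(b,C)$. In particular, $H$ defines a family.
2. Integrating the inequality of Lemma 2 shows that this family has nonpositive drift.
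3. By monotonicity, $H_{s_0}(w_0)\le J_{s_0}(B+7\ell)$.

**Polynomial approximation.** Let
$$p_s(w)=\frac1I\int\tilde f_s(u)\kappa(u-w)\,du.$$
This is a polynomial of degree at most $2d$ in each variable. For $w$ in a neighborhood of $[0,2]^k$, the function $y\mapsto\tilde f_s(w+y)$ vanishes outside $[-4,4]^k$. Therefore
$$p_s(w)-H_s(w)=\frac1I\int_{[-4,4]^k\setminus[-\ell,\ell]^k}\tilde f_s(w+y)\kappa(y)\,dy.$$
On this region, $0\le\kappa\le e^{-d\ell^2/16}$. Differentiating under the integral, the difference and its derivatives of order at most two are bounded by
$$cM\ell^{-2}(8d)^ke^{-d\ell^2/16}.$$
Choose $d\le\mathrm{poly}(N,1/\epsilon)$ so that this is at most $\eta$.

**The certificate.** Choose a representative $s_C$ of each class, and set
$$F^*_{b,C}=p_{s_C}+\gamma\Psi_{b,C}+2\ell.$$
Suppose that $\|F-F^*\|\le\eta$. Then $F=H+e+\gamma\Psi+2\ell$ for a family $e$ with $\|e\|\le2\eta$. By Lemmas 6 and 7, the drift of $F$ is at most $(8k\eta-\gamma)\alpha=0$.

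Since $|\gamma\Psi|\le\ell$ and $2\eta\le\ell$, we also have $H\le F\le H+4\ell$. Properties 1 and 3 show that $F$ is a certificate with the required value.

**Coefficients.** For $|u_i|\le3$, the coefficients of $1-(u_i-w_i)^2/16$, as a polynomial in $w_i$, have absolute sum at most $2$. Hence those of $p_s$ have magnitude at most $M(4d)^k2^{kd}$. The coefficients of $\gamma\Psi$ are $O(1)$.

Changing each coefficient by at most $2^{-L}$ changes a family by at most $2^{-L}(2d+1)^{k+2}4^{kd}$ in norm. Thus some $L\le\mathrm{poly}(N,1/\epsilon)$ meets both coefficient requirements. ∎

### D.3 Proof of Theorem 3

**Correctness.** If a point of $K_z$ is found, Lemma 8 gives $G_{s_0}(B)\le z$. For $z=-\ell$, this implies infeasibility, because welfare is nonnegative.

If no point is found, Lemma 9 gives $J_{s_0}(B+7\ell)>z-4\ell$. This cannot occur at $z=1+4\ell$, so the algorithm returns an answer.

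If it returns $z\ge0$, the search at $z-\ell$ failed. Hence $J_{s_0}(B+7\ell)>z-5\ell>-1$. Theorem 2 now gives
$$G_{s_0}(B)\le z\le G_{s_0}(B+8\ell)+5\ell,$$
as required.

**Separation.** Fix a rational coefficient vector. The coefficient bounds and the condition $\mathrm{val}(F)\le z$ can be checked directly.

To test the drift condition, enumerate $b$, $s$, and the new label of each outcome. There are at most $2A$ outcomes, so there are $(N/\epsilon)^{O(kA)}$ choices. For each choice, the violating steps are described by a quantifier-free formula in the $O(kA)$ coordinates of $w$, $x$, and the new budgets. Its polynomials have degree $O(kd)$. Condition 2 of Definition 6 gives similar formulas in $k$ variables.

By [8], we either verify membership exactly or find a violated constraint at a real algebraic point. This takes time $(N/\epsilon)^{O(kA)}$ times a polynomial in the coefficient length.

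The violated constraint is linear in the coefficients. Its normal is nonzero, because drift constraints are homogeneous and the other constraints involve a constant coefficient. The entries of the normal are polynomials in the algebraic point. We can therefore normalize it and approximate it to any requested number of bits with polynomial overhead. This gives a weak separation oracle that accepts only exact members of $K_z$.

**Time Complexity.** Given such an oracle and a bounding ball, the ellipsoid method returns either an accepted point or an ellipsoid of prescribed small volume containing $K_z$ [14, Theorem 3.2.1]. Its cost is polynomial in the dimension and in the bit lengths of the radius and the volume. Here
$$\dim\le n(2/\ell+1)^k(2d+1)^k,$$
and we prescribe volume $2^{-L\cdot\dim}$, which is smaller than that of the cube in Step 3.

Each local MDP has at most $(1/\rho+1)^{kA}$ actions per state. Its classes are computable in time polynomial in its size [12], as are the linear programs for $R$. The total time is $(N/\epsilon)^{O(kA)}$. ∎

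### D.4 Proof of Corollary 1

Compute an $\epsilon/2$-cover, and accept if one of its points is within $\epsilon/2$ of the box. The two conditions of Definition 1 give the two required guarantees.

For the second claim, compute a $1/j$-cover for $j=1,2,\dots$, and halt when it is empty. An empty cover excludes $\frac1{5kj}$-equilibria. Conversely, if there is no $\epsilon$-equilibrium, the cover is empty once $1/j\le\epsilon$. ∎

### D.5 Proof of Corollary 2

Replace each choice by a chain in which its owner accepts or rejects the actions in order, with the last action accepted by default. Pad every chain to $A$ stages of reward zero. Follow it by one stage that pays $r(s,a)$ and makes the original transition. Distributions over actions correspond to behavior along the chain, so all payoffs and best-response values are divided by $A+1$.

The new game is turn-based and has at most two joint actions per state. Player $i$'s minmax values are the values of the zero-sum game in which a single opponent controls all the other players' states. Shifting the rewards and using binary search gives the required estimates from the oracle. Apply Theorem 4 with accuracy $\epsilon/(A+1)$, multiply the output by $A+1$, and clip it to $[0,1]^k$. ∎

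## E Extensions

**Uniform Equilibria.** Let $U^T$ and $D^T$ denote the payoffs and best-response values for the expected average of the first $T$ rewards. A profile is a *uniform $\epsilon$-equilibrium with payoff $u$* if, for all sufficiently large $T$,
$$D^T\le U^T+\epsilon\qquad\text{and}\qquad\|U^T-u\|_\infty\le\epsilon.$$

**Theorem 5 (Uniform Payoffs).** Within the time bounds of Theorem 4, one can compute a finite set $W$ with two properties. Every payoff of a uniform $\frac\epsilon{15k}$-equilibrium is within $\epsilon$ of $W$. Every point of $W$ is a payoff of a uniform $\epsilon$-equilibrium.

*Proof.* In (CON), use the cost $\limsup_TD^T$ and the objective $\liminf_T\bar U^T$. Redefine
$$R(b,C)=\max\{\bar u:u\in Y(b,C),\ u\le b^+\}.$$
Lemma 1 still applies, since an incomplete chain changes a $T$-stage average by $O(n/T)$. Only the following four arguments depend further on the payoff criterion.

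**Theorem 2.** Use the uniform punishments of Fact 1. A plan has finitely many leaves, so their continuation bounds hold simultaneously for all large $T$, up to an arbitrarily small error. The stages inside the plan contribute $O(1/T)$. The same estimates follow.

**Lemma 5.** Constancy is unchanged. For the lower bound, use a single infinite phase with target within $\delta$ of $u$, tested from stage $T_1$ onward. Use one uniform punishment for each player and state.

Over any initial segment up to the alarm, player $i$ earns at most $b_i^++2\delta$ per stage, plus a total of $T_1+1$. After an alarm blaming her, she earns in expectation at most her frozen budget plus $\delta$ per stage, plus a constant independent of her deviation. Her expected budget at every stage is at most $b_i^+$. Summing over stages gives
$$D_i^T\le b_i^++2\delta+2k\sqrt\zeta+O(1/T).$$
For $T\ge T_1$, the welfare is at least $\bar u-2\delta-\zeta$, as before.

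**Lemma 8.** By diagonalization, choose horizons along which $U^T(h)$ and $D^T(h)$ converge for every history $h$. Call the limits $U(h)$ and $D(h)$. One stage changes an average by $O(1/T)$, so (4) holds and $U(h_t)$ is a bounded martingale. Also $U\le D$, and Fact 1 gives $D(h)\ge v$. Define budgets and labels as before.

Let $E$ be the event that the label is eventually $b$ and the state eventually remains in a given maximal component $C$. As before, almost surely one such event occurs, and on $E$ the average rewards approach $Y(b,C)$. Convexity and bounded convergence give
$$\mathrm{dist}\big(U(h_t),Y(b,C)\big)\le1-\Pr[E\mid h_t].$$
The right side tends to zero almost surely on $E$. Thus $u_\infty=\lim_tU(h_t)$ lies in $Y(b,C)$ and satisfies $u_\infty\le b^+$. Hence $\bar u_\infty\le R(b,C)$, and
$$\liminf_T\bar U^T\le\mathbb E\,\bar u_\infty\le\mathrm{val}(F).$$

**Theorem 1.** Define $W$ by the same rule, with $\xi=\epsilon/(5k)$. Given a uniform $\xi/3$-equilibrium with payoff $u$, round $\limsup_TD^T$ up to a grid point $B$. Then $u-\xi/3\le B\le u+5\xi/3$. The objective is at least $\bar u-\xi/3\ge\bar B-2\xi$, so $B\in W$.

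Conversely, if $B\in W$, some profile has $D^T\le B+3\xi/2$ and $\bar U^T\ge\bar B-7\xi/2$ for all large $T$. The numbers $B_i+3\xi/2-U_i^T$ are nonnegative and sum to at most $5k\xi=\epsilon$. This profile is a uniform $\epsilon$-equilibrium with payoff $B$. ∎
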